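\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\def\cP{\mathscr{P}}
\def\diag{\operatorname{diag}}
\newcommand{\Canakci}{\c{C}anak\c{c}\i}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=4pt}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Weak friezes and the splicing of T-paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\Canakci\ and J\o rgensen proved that a map from the diagonals of a dissected polygon to a semifield is a weak frieze if and only if it satisfies the $T$-path formula.

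\medskip
\noindent
We give a short proof. It rests on one bijection, which splices two $T$-paths along an arbitrary diagonal of the dissection and yields both implications at once.

\medskip
\noindent
The proof does not use gluing of weak friezes. The gluing theorems follow from it without computation.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

This paper gives a short, self-contained proof of the main result of \Canakci\ and J\o rgensen \cite[thm.\ A]{CJ}, which characterises weak friezes by an expansion formula. The result is stated as Theorem \ref{thm:A}, and the tool for proving it is Proposition \ref{pro:splicing}.

For triangulations, the expansion formula is due to Schiffler \cite[thm.\ 1.2]{Sch}, who notes that it was also known to Carroll and Price and to Fomin and Zelevinsky. Non-commutative versions were obtained for triangulations in \cite[thm.\ 2.10]{BR} and for dissections in \cite[thm.\ B]{CHJ}. Our argument covers the latter too, see Remark \ref{rmk:noncommutative}.

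\subsection{Friezes and weak friezes}

Fix a semifield $K$ and a polygon $P$ with a dissection $D$. The set of diagonals of $P$, edges included, is $\diag(P)$; see Section \ref{sec:definitions} for the conventions. The next two definitions are those of \cite[defs.\ 0.1 and 0.2]{CJ}.

\begin{Definition}[Friezes and weak friezes]
Given a map $f : \diag(P) \to K$, the {\em Ptolemy relation} for two crossing diagonals $\{\alpha,\beta\}$ and $\{\gamma,\delta\}$ is
\begin{equation}
\label{equ:Ptolemy}
  f(\alpha,\beta)f(\gamma,\delta)
  = f(\alpha,\gamma)f(\delta,\beta) + f(\alpha,\delta)f(\gamma,\beta).
\end{equation}
A {\em frieze} satisfies all these relations. A {\em weak frieze with respect to $D$} satisfies those with $\{\gamma,\delta\} \in D$.
\end{Definition}

\subsection{$T$-paths}

For vertices $\alpha \neq \beta$, let $D(\alpha,\beta)$ be the list of diagonals in $D$ which cross $\{\alpha,\beta\}$, in the order they are met when going from $\alpha$ to $\beta$.

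\begin{Definition}[$T$-paths and the $T$-path formula]
The {\em steps} of a tuple of vertices $\pi = (\pi_1,\ldots,\pi_p)$ are the sets $\{\pi_i,\pi_{i+1}\}$. A step is {\em odd} or {\em even} according to the parity of $i$. Call $\pi$ {\em admissible} if its steps are pairwise different diagonals, none of which crosses a diagonal in $D$. Its {\em weight} under a map $f : \diag(P) \to K$ is then
\[
  f(\pi) = \prod_{i \text{ odd}} f(\pi_i,\pi_{i+1})
           \prod_{i \text{ even}} f(\pi_i,\pi_{i+1})^{-1}.
\]
A {\em $T$-path} from $\alpha$ to $\beta \neq \alpha$ is an admissible tuple from $\alpha$ to $\beta$ whose even steps form a subsequence of $D(\alpha,\beta)$. Let $\cP(\alpha,\beta)$ be the set of these $T$-paths. The {\em $T$-path formula with respect to $D$} says that
\[
  f(\alpha,\beta) = \sum_{\pi \in \cP(\alpha,\beta)} f(\pi)
  \qquad \text{for all } \alpha \neq \beta.
\]
\end{Definition}

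\begin{ThmIntro}[{Weak friezes and $T$-paths, \cite[thm.\ A]{CJ}}]
\label{thm:A}
The weak friezes with respect to $D$ are precisely the maps $\diag(P) \to K$ for which the $T$-path formula with respect to $D$ holds.
\end{ThmIntro}

\subsection{Splicing}

We will show that each Ptolemy relation required of a weak frieze comes from a bijection of $T$-paths.

\begin{Proposition}[Splicing]
\label{pro:splicing}
If $d = \{\gamma,\delta\} \in D$ crosses $\{\alpha,\beta\}$, then there is a bijection
\[
  \big( \cP(\alpha,\gamma) \times \cP(\delta,\beta) \big)
  \sqcup
  \big( \cP(\alpha,\delta) \times \cP(\gamma,\beta) \big)
  \longrightarrow \cP(\alpha,\beta),
\]
written $(\sigma,\tau) \mapsto \sigma * \tau$, such that each map $f : \diag(P) \to K$ satisfies
\begin{equation}
\label{equ:weight}
  f(\sigma * \tau) = f(\sigma)f(d)^{-1}f(\tau).
\end{equation}
\end{Proposition}

To form $\sigma * \tau$, follow $\sigma$, then $d$, then $\tau$. If this traverses $d$ more than once in succession, cancel two of the traversals.

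For example, take a hexagon with vertices $1,\ldots,6$ and let $D$ consist of $\{2,6\}$, $\{2,5\}$, $\{3,5\}$. Splicing along $d = \{2,5\}$ produces the five $T$-paths from $1$ to $4$; compare the example in \cite[sec.\ 1.3]{Sch}.
\[
\begin{array}{l|l|l}
  \sigma & \tau & \sigma * \tau \\ \hline
  (1,2)     & (5,4)     & (1,2,5,4) \\
  (1,2,6,5) & (2,3,5,4) & (1,2,6,5,2,3,5,4) \\
  (1,2,6,5) & (2,5,3,4) & (1,2,6,5,3,4) \\
  (1,6,2,5) & (2,3,5,4) & (1,6,2,3,5,4) \\
  (1,6,2,5) & (2,5,3,4) & (1,6,2,5,3,4)
\end{array}
\]

When $d$ is the {\em first} diagonal in $D(\alpha,\beta)$, splicing reduces to the bijections used for triangulations in \cite[sec.\ 2]{Sch} and for an ear of a dissection in \cite[lem.\ 3.8]{CJ}. These are the closest precedents. Our two lemmas on $T$-paths extend observations made there, and our induction on the number of crossings is Schiffler's. The general strategy of proving exchange relations directly for the combinatorial sums is also known, notably for perfect matchings, see \cite{Propp} and \cite[thm.\ 3.1]{CS}.

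The simplification comes from letting $d$ be arbitrary. The bijections of \cite{CJ} give the Ptolemy relations only at an ear. The other relations are obtained there from a gluing theorem, which needs its own case-by-case computation, and each implication of Theorem \ref{thm:A} is then an induction on $|D|$ with four cases. Here all the relations come from Proposition \ref{pro:splicing}, whose proof has two cases up to symmetry. One implication of Theorem \ref{thm:A} is then immediate, and the other says that a recursion has only one solution.

\subsection{Gluing}

The two remaining theorems of \cite{CJ} become consequences of Theorem \ref{thm:A}.

\begin{ThmIntro}[{Gluing weak friezes, \cite[thm.\ B]{CJ}}]
\label{thm:B}
Suppose that a dissection $D_0$ cuts $P$ into subpolygons $P_1,\ldots,P_n$. For $1 \leqslant i \leqslant n$, let $f_i$ be a weak frieze on $P_i$ with respect to a dissection $D_i$, and suppose that the $f_i$ agree on shared diagonals. Then exactly one weak frieze $f$ on $P$ with respect to $D = D_0 \cup D_1 \cup \cdots \cup D_n$ extends all the $f_i$.
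\end{ThmIntro}

\begin{ThmIntro}[{Gluing friezes, \cite[thm.\ C]{CJ}}]
\label{thm:C}
For this extension $f$ to be a frieze, it is necessary and sufficient that $f_1,\ldots,f_n$ are friezes.
\end{ThmIntro}

Section \ref{sec:definitions} fixes conventions, Section \ref{sec:lemmas} proves Proposition \ref{pro:splicing}, and Section \ref{sec:A} deduces Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are not used before Section \ref{sec:BC}, where they are proved.

\section{Semifields and polygons}
\label{sec:definitions}

\begin{Definition}
A {\em semifield} is a multiplicative abelian group with an associative, commutative addition over which multiplication distributes. Neither zero nor subtraction is assumed.
\end{Definition}

\begin{Definition}
A {\em polygon} is a cyclically ordered finite set of at least three {\em vertices}, which we realise as the corners of a convex polygon in the plane. Any two-element set of vertices is a {\em diagonal}, drawn as a line segment. It is {\em internal} unless its end points are neighbours. Two different diagonals {\em cross} if they meet in the interior of the polygon. A {\em dissection} is a possibly empty set of internal diagonals, no two of which cross.
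\end{Definition}

We abbreviate $f(\{\alpha,\beta\})$ to $f(\alpha,\beta)$ and write concatenation of tuples and vertices as juxtaposition. Consecutive vertices of an admissible tuple are different, and any consecutive part of such a tuple is admissible.

The last step of a $T$-path from $\alpha$ to $\beta$ contains $\beta$, so it does not cross $\{\alpha,\beta\}$ and must be odd. Hence a $T$-path has an even number of vertices, and reversal is a weight-preserving bijection $\cP(\alpha,\beta) \to \cP(\beta,\alpha)$.

\section{Lemmas on $T$-paths and proof of Proposition \ref{pro:splicing}}
\label{sec:lemmas}

\begin{Setup}[Heads and tails]
Throughout this section, $d \in D$ crosses $\{\alpha,\beta\}$. Write the list $D(\alpha,\beta)$ as $(L,d,L')$. The diagonal $d$ cuts $P$ into subpolygons with vertex sets $A \ni \alpha$ and $B \ni \beta$, where $A \cap B = d$. The diagonals in $L$ are subsets of $A$, and those in $L'$ are subsets of $B$.

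A {\em head} is an admissible tuple consisting of $\alpha$ followed by the end points of a subsequence of $L$, one diagonal at a time, each in either direction. These diagonals are its even steps. The subsequence may be empty, so $(\alpha)$ is a head. Symmetrically, a {\em tail} is an admissible tuple consisting of the end points of a subsequence of $L'$ followed by $\beta$. Interchanging $\alpha$ and $\beta$ and reversing all tuples interchanges heads and tails.
\end{Setup}

\begin{Lemma}
\label{lem:triangle}
Let $\gamma \in d$. Then $L$ consists of $D(\alpha,\gamma)$ followed by zero or more diagonals with end point $\gamma$.
\end{Lemma}

\begin{proof}
Let $X$ be the point where $d$ crosses $\{\alpha,\beta\}$, and consider the triangle $\alpha X \gamma$ in Figure \ref{fig:triangle}. No diagonal in $D \setminus \{d\}$ meets the side $X\gamma$ except at $\gamma$. So a diagonal in $D$ which passes through the interior of the triangle runs from the open side $\alpha X$ to either the open side $\alpha\gamma$ or the corner $\gamma$. These diagonals therefore make up $L$, and those of the first kind make up $D(\alpha,\gamma)$. Since no two of them cross, those of the first kind meet $\alpha X$ and $\alpha\gamma$ in the same order, and precede those of the second kind.
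\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}
  \fill[gray!20] (180:2.4) -- (1.2,0) -- (60:2.4) -- cycle;
  \draw (0:2.4) -- (30:2.4) -- (60:2.4) -- (110:2.4) -- (140:2.4)
     -- (180:2.4) -- (220:2.4) -- (245:2.4) -- (270:2.4)
     -- (300:2.4) -- (330:2.4) -- cycle;
  \draw[thick] (60:2.4) -- (300:2.4);
  \draw[dashed] (140:2.4) -- (220:2.4);
  \draw[dashed] (110:2.4) -- (245:2.4);
  \draw[dashed] (60:2.4) -- (270:2.4);
  \draw[dotted,thick] (0:2.4) -- (180:2.4) -- (60:2.4);
  \node at (180:2.7) {$\alpha$};
  \node at (0:2.7) {$\beta$};
  \node at (60:2.7) {$\gamma$};
  \node at (1.48,0.25) {$X$};
  \node at (1.42,-1.0) {$d$};
\end{tikzpicture}
\caption{The triangle in Lemma \ref{lem:triangle}. The diagonals in $L$ are dashed.}
\label{fig:triangle}
\end{figure}

\begin{Lemma}
\label{lem:heads}
Let $\gamma \in d$.
\begin{enumerate}
  \item The $T$-paths from $\alpha$ to $\gamma$ are the admissible tuples $h\gamma$ with $h$ a head. The $T$-paths from $\gamma$ to $\beta$ are the admissible tuples $\gamma t$ with $t$ a tail.
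  \item Each step of a head is a subset of $A$, each step of a tail is a subset of $B$, and none of these steps is $d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By symmetry it is enough to treat heads. By Lemma \ref{lem:triangle}, once an even step of a head contains $\gamma$, so do all later even steps. Hence:
\begin{equation}
\label{equ:last}
  \text{An end point of $d$ which occurs in a head lies on its last step.}
\end{equation}

(i): A $T$-path from $\alpha$ to $\gamma$ has the stated form because $D(\alpha,\gamma)$ is a subsequence of $L$. Conversely, let $h\gamma$ be admissible. Then $\gamma$ does not lie on the last step of $h$, since the step to $\gamma$ would either repeat that step or fail to be a diagonal. By \eqref{equ:last}, $\gamma$ does not occur in $h$. By Lemma \ref{lem:triangle}, the even steps of $h$ then form a subsequence of $D(\alpha,\gamma)$.

(ii): All vertices of a head are in $A$. If $d$ were a step, then by \eqref{equ:last} it would equal the last step, but that step is in $L$.
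\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:splicing}]
Split a $T$-path from $\alpha$ to $\beta$ according to whether its even steps are in $L$, equal to $d$, or in $L'$. This shows that $\cP(\alpha,\beta)$ consists of the admissible tuples of the forms
\begin{equation}
\label{equ:paths}
  ht, \qquad h\gamma\delta t, \qquad h\delta\gamma t,
\end{equation}
where $h$ is a head and $t$ a tail. By Lemma \ref{lem:heads}(i), the domain of the desired bijection consists of the pairs of admissible tuples of the forms
\begin{equation}
\label{equ:pairs}
  (h\gamma,\delta t), \qquad (h\delta,\gamma t).
\end{equation}
Each $T$-path, and each pair, determines its $h$ and $t$. So we can fix $h$ and $t$ and match the admissible members of \eqref{equ:pairs} with those of \eqref{equ:paths}. Let $x \in A$ be the last vertex of $h$ and $y \in B$ the first vertex of $t$.

Case 1: $x,y \notin d$. Then $\{x,y\}$ crosses $d$, so $ht$ is not admissible. The steps of $h\gamma\delta t$ fall into three groups: those of $h\gamma$, the even step $d$, and those of $\delta t$. By Lemma \ref{lem:heads}(ii) and $x,y \notin d$, the first group lies in $A$, the third lies in $B$, and neither includes $d$. So no diagonal belongs to two groups, and $h\gamma\delta t$ is admissible if and only if $h\gamma$ and $\delta t$ both are. When they are, set
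\[
  (h\gamma) * (\delta t) = h\gamma\delta t.
\]
Equation \eqref{equ:weight} holds by the definition of weight. Match $(h\delta,\gamma t)$ with $h\delta\gamma t$ in the same way.

Case 2: $x \in d$ or $y \in d$. By reversal we can assume $x \in d$, say $x = \delta$. Then $h\delta$ and $h\delta\gamma t$ have two equal consecutive vertices, and $h\gamma\delta t$ uses $d$ twice. This leaves only $ht$ in \eqref{equ:paths} and $(h\gamma,\delta t)$ in \eqref{equ:pairs}.

The tuple $h\gamma$ is admissible, because its last step is $d$, which is not a step of $h$ by Lemma \ref{lem:heads}(ii). The steps of $ht$ are those of $h$, which lie in $A$ and differ from $d$, followed by those of $\delta t$, which lie in $B$. So no diagonal belongs to both groups, and $ht$ is admissible if and only if $\delta t$ is. When it is, set
\[
  (h\gamma) * (\delta t) = ht.
\]
Since $h$ has an even number of steps, $f(ht) = f(h)f(\delta t)$ and $f(h\gamma) = f(h)f(d)$. This gives Equation \eqref{equ:weight}.
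\end{proof}

\section{Proof of Theorem \ref{thm:A}}
\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f : \diag(P) \to K$ be any map, and set
\[
  F(\alpha,\beta) = \sum_{\pi \in \cP(\alpha,\beta)} f(\pi).
\]
If $D(\alpha,\beta)$ is empty, then $(\alpha,\beta)$ is the only $T$-path from $\alpha$ to $\beta$, so $F(\alpha,\beta) = f(\alpha,\beta)$. If $\{\gamma,\delta\}$ is any diagonal in $D(\alpha,\beta)$, then Proposition \ref{pro:splicing} gives
\begin{equation}
\label{equ:recursion}
  F(\alpha,\beta)f(\gamma,\delta)
  = F(\alpha,\gamma)F(\delta,\beta) + F(\alpha,\delta)F(\gamma,\beta).
\end{equation}
By Lemma \ref{lem:triangle} and its reversal, each diagonal on the right hand side crosses fewer diagonals in $D$ than $\{\alpha,\beta\}$ does. (In particular, Proposition \ref{pro:splicing} and induction show that each $\cP(\alpha,\beta)$ is non-empty, so the sums make sense in $K$.)

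Suppose that $f$ satisfies the $T$-path formula, that is, $F = f$. Then Equation \eqref{equ:recursion} is Equation \eqref{equ:Ptolemy}, so $f$ is a weak frieze.

Suppose that $f$ is a weak frieze. We show $F(\alpha,\beta) = f(\alpha,\beta)$ by induction on the length of $D(\alpha,\beta)$, the case of length zero being settled above. Pick $\{\gamma,\delta\}$ in $D(\alpha,\beta)$. By induction, Equations \eqref{equ:recursion} and \eqref{equ:Ptolemy} have the same right hand side, and we can cancel $f(\gamma,\delta)$ on the left.
\end{proof}

\begin{Remark}[Non-commutative weights]
\label{rmk:noncommutative}
In \cite[thm.\ B]{CHJ}, the map $f$ is defined on ordered pairs of different vertices and takes values in a ring. It is invertible on both orientations of each diagonal in $D$, and the weight of a $T$-path is
\[
  f(\pi_1,\pi_2)f(\pi_3,\pi_2)^{-1}f(\pi_3,\pi_4) \cdots f(\pi_{p-1},\pi_p).
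\]
For $\sigma \in \cP(\alpha,\gamma)$ and $\tau \in \cP(\delta,\beta)$, Equation \eqref{equ:weight} then holds in the form $f(\sigma * \tau) = f(\sigma)f(\delta,\gamma)^{-1}f(\tau)$. This is the definition of weight in Case 1. In Case 2 the middle factor cancels against the last factor of $f(\sigma)$ if $x \in d$, and otherwise against the first factor of $f(\tau)$. So the proof above shows that the $T$-path formula is equivalent to the relations
\[
  f(\alpha,\beta) = f(\alpha,\gamma)f(\delta,\gamma)^{-1}f(\delta,\beta)
  + f(\alpha,\delta)f(\gamma,\delta)^{-1}f(\gamma,\beta)
\]
for $\{\gamma,\delta\}$ in $D(\alpha,\beta)$, which is the content of \cite[thm.\ B]{CHJ}.
\end{Remark}

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}
\label{sec:BC}

Call a diagonal {\em $D$-free} if it crosses no diagonal in $D$.

\begin{Lemma}
\label{lem:extension}
Each map $g$ from the $D$-free diagonals to $K$ extends uniquely to a weak frieze with respect to $D$.
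\end{Lemma}

\begin{proof}
All steps of $T$-paths are $D$-free, so we can set $F(\alpha,\beta) = \sum_{\pi \in \cP(\alpha,\beta)} g(\pi)$. By reversal this is symmetric in $\alpha$ and $\beta$, so $F$ is a map on $\diag(P)$. It extends $g$, and it is the only extension which satisfies the $T$-path formula. Now apply Theorem \ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The $D$-free diagonals of $P$ are precisely the $D_i$-free diagonals of the subpolygons $P_i$. By Lemma \ref{lem:extension}, exactly one weak frieze $f$ with respect to $D$ agrees with the $f_i$ on these. Its restriction to $P_i$ is a weak frieze with respect to $D_i$, so equals $f_i$ by the uniqueness in Lemma \ref{lem:extension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Necessity is clear. For sufficiency, we first note the following.

\begin{itemize}
\item[($\dagger$)] Let $f$ be a weak frieze with respect to a dissection $E$. Suppose that its restriction to each subpolygon $Q$ cut out by $E$ is a weak frieze with respect to a dissection $E_Q$. Then $f$ is a weak frieze with respect to $E \cup \bigcup_Q E_Q$.
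\end{itemize}

Indeed, Theorem \ref{thm:B} glues the restrictions to a weak frieze $f'$ with respect to this union. Both $f$ and $f'$ are weak friezes with respect to $E$ and they agree on the $E$-free diagonals, so $f = f'$ by Lemma \ref{lem:extension}.

Now let each $f_i$ be a frieze. Applying ($\dagger$) to $E = D_0$ and triangulations of the $P_i$ shows that $f$ is a weak frieze with respect to some triangulation $T$ of $P$.

This property survives flips. Namely, let $e \in T$, and let $e'$ be the other internal diagonal of the quadrilateral cut out by $T \setminus \{e\}$. The Ptolemy relation for $e$ and $e'$ holds, so on this quadrilateral $f$ is a weak frieze with respect to $\{e'\}$. By ($\dagger$), $f$ is a weak frieze with respect to $(T \setminus \{e\}) \cup \{e'\}$.

Finally, fix a vertex $\gamma$. As long as some triangle with corner $\gamma$ has an internal diagonal as its opposite side, flip that side. Each flip adds a diagonal at $\gamma$, so we reach the triangulation consisting of all internal diagonals at $\gamma$. Hence Equation \eqref{equ:Ptolemy} holds for all crossing diagonals $\{\alpha,\beta\}$ and $\{\gamma,\delta\}$. Since $\gamma$ was arbitrary, $f$ is a frieze.
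\end{proof}

\end{document}
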